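\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage[centering, totalwidth = 420pt, totalheight = 610pt]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[arrow, matrix]{xy}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}

\title[Leinster's operad as a cofibrant replacement]{A short proof that Leinster's operad\\ is the universal cofibrant replacement\\ of the terminal operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Garner's theorem that, among normalised globular
operads, the universal cofibrant replacement of the operad for strict
$\omega$-categories is Leinster's operad for weak $\omega$-categories. The
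original proof relies on an explicit construction of Leinster's operad. We
replace this by the observation that every globular operad has a largest
normalised suboperad, to which any contraction restricts.
\end{abstract}
\maketitle

\section{Introduction}
In Batanin's approach to higher categories~\cite{Batanin}, a theory of
$\omega$-categories is a globular operad, and the strict theory is the terminal
operad~$\T$. There are two natural ways of weakening it. One, due to
Leinster~\cite{Leinster}, is to take the initial operad $L$ equipped with a
contraction. The other is to take a cofibrant replacement of $\T$, of which the
refined small object argument of~\cite{GarnerSOA} provides a universal
choice~$Q\T$. Garner proved in~\cite{Garner} that the two agree, so long as
$Q\T$ is formed among the \emph{normalised} operads, those whose only
$0$-dimensional operation is the identity.

His proof has two halves. The first unwinds the definition of $Q$ to show that
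$Q\T$ is initial among normalised operads with contraction. The second must
bridge the gap between this property and that of $L$, which is initial among
\emph{all} operads with contraction. For this, Garner shows by an adjoint
lifting theorem that the normalised ones form a reflective subcategory. But the
inclusion of a reflective subcategory need not preserve initial objects, and so
he still needs to know that $L$ is normalised. Here he appeals to
Cheng~\cite{Cheng}, who constructs $L$ by decomposing the free operad and free
contraction functors dimension by dimension, proving that their stages do not
interfere, and interleaving them. A later description of $L$ by Dean, Finster,
Markakis, Reutter and Vicary~\cite{DFMRV} is also a substantial construction,
passing through computads and globular theories.

In this note we show that no description of $L$ is needed, because the
subcategory in question is also \emph{coreflective}, and for an elementary
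reason. In any operad $K$, the operations whose $0$-dimensional source and
target are the identity form a normalised suboperad $K^\circ$. It is closed
under any contraction on $K$, and every map from a normalised operad to $K$
lands in it. So $Q\T$ maps uniquely to $K$ because it maps uniquely
to~$K^\circ$. This dispenses with Cheng's construction, with the adjoint lifting
theorem, and even with Leinster's theorem that $L$ exists, which we obtain as a
consequence. Beyond what is required to define $Q\T$, we use only the fact that
the free strict $\omega$-category on a globular set has no new $0$-cells.

The first half of our argument is in substance Garner's, although we prove the
one case required directly, without algebraic factorisation systems or their
transfer properties. Our contribution is the second half. We do not know of an
earlier appearance of the coreflection, but the way we use it is an instance of
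the familiar principle that an initial algebra has no proper subalgebras.

\section{Free algebras and cofibrant replacement}

\subsection{The universal cofibrant replacement}\label{defQ}
We begin by recalling the definition of $Q$ from~\cite[\S 2.3]{Garner}. Let
$\C$ be a locally presentable category, with initial object $0$, terminal
object $1$ and arrow category $\C^{\mathbf 2}$, and let $J$ be a small family
of maps $j \colon A_j \to B_j$ in~$\C$. Given $p \colon W \to X$, form the
pushout
\begin{equation}\label{pushout}
\vcenter{\hbox{\xymatrix@C+2em{
  \sum_{(j,h,k)} A_j \ar[r]^-{\langle h \rangle} \ar[d]_{\sum j} &
  W \ar[d]^{\lambda_p} \\
  \sum_{(j,h,k)} B_j \ar[r]_-{\langle c_{j,h,k} \rangle} & Ep
}}}
\end{equation}
where the sums range over all $j \in J$, $h \colon A_j \to W$ and
$k \colon B_j \to X$ with $ph = kj$. Let $R'p \colon Ep \to X$ be the map
induced by $p$ and the maps~$k$. For a morphism $(g,l) \colon p \to q$ of
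$\C^{\mathbf 2}$, put $R'(g,l) = (g',l)$, where $g' \colon Ep \to Eq$ is
determined by
\begin{equation}\label{onmaps}
  g' \lambda_p = \lambda_q\, g
  \qquad \text{and} \qquad
  g' c_{j,h,k} = c_{j,gh,lk}.
\end{equation}
This defines an endofunctor $R'$ of $\C^{\mathbf 2}$, pointed by the maps
$(\lambda_p, \id) \colon p \to R'p$. It is accessible because each
$\C^{\mathbf 2}(j, -)$ is. An \emph{algebra} for it is an object $p$ with a
retraction $R'p \to p$ of the pointing, and a map of algebras is a morphism of
$\C^{\mathbf 2}$ commuting with the retractions.

The refined small object argument takes $R$ to be the free monad on this
pointed endofunctor, as constructed by Kelly~\cite[\S\S 14--17 and 22]{Kelly}:
for any accessible pointed endofunctor of a locally presentable category, the
forgetful functor from its algebras has a left adjoint, and the monad so induced
is the free one. Thus $Rp$ is the free $R'$-algebra on~$p$. Like $R'$, the
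construction leaves codomains unchanged, and the \emph{universal cofibrant
replacement} of $X$ is defined by
\[
  (QX \to X) \; := \; R(0 \to X).
\]
The functor $Q$ also carries a comonad structure, but this plays no part in
determining the object~$QX$.

\subsection{Algebraic injectives}
An \emph{algebraic $J$-injective}, in the terminology of~\cite{Bourke}, is an
object $W \in \C$ together with a choice, for each $j \in J$ and
$h \colon A_j \to W$, of a map $\varphi(j,h) \colon B_j \to W$ with
$\varphi(j,h) \circ j = h$. A morphism $(W, \varphi) \to (V, \psi)$ is a map
$g \colon W \to V$ with $g \circ \varphi(j,h) = \psi(j,gh)$ for all $j$
and~$h$. We write $\cat{Inj}(J)$ for the resulting category. The following is a
known consequence of~\cite[Proposition~5.4]{GarnerSOA}; we prove it from the
definitions.

\begin{Prop}\label{initial}
The object $Q1$ underlies an initial object of $\cat{Inj}(J)$.
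\end{Prop}

\begin{proof}
For a map $p \colon W \to 1$, the index $k$ in~\eqref{pushout} is redundant,
and an algebra structure on $p$ is a map $a \colon Ep \to W$ with
$a \lambda_p = \id$. By the universal property of the pushout, this amounts to
a choice of extensions $\varphi(j,h) = a\, c_{j,h}$. Let $q \colon V \to 1$ be
a second algebra, with structure $b$ and extensions~$\psi$. A map
$g \colon W \to V$ is a map of algebras when $ga = bg'$. By~\eqref{onmaps},
both sides give $g$ on composition with $\lambda_p$, while on composition with
$c_{j,h}$ they give $g \circ \varphi(j,h)$ and $\psi(j,gh)$. Hence
$\cat{Inj}(J)$ is the full subcategory of $R'$-algebras with codomain~$1$.
Since $Q1 \to 1$ is the free algebra on $0 \to 1$, we have
\[
  \cat{Inj}(J)(Q1, W) \;\cong\; \C^{\mathbf 2}(0 \to 1,\; W \to 1)
\]
for each algebraic injective $W$, and the right-hand side is a singleton.
\end{proof}

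\section{Application to Leinster's operad}

\subsection{The ingredients}
We now describe the category $\C$ and the family $J$ with which the theorem is
concerned. All of the definitions are those of~\cite[\S 3]{Garner}.

\subsubsection{The operads}
A \emph{globular set} $X$ consists of sets $X_n$ of \emph{$n$-cells}, for
$n \geqslant 0$, and functions $s, t \colon X_{n+1} \to X_n$ with $ss = st$ and
$ts = tt$. Two $n$-cells are \emph{parallel} if $n = 0$ or if they have the
same source and the same target. Let $(T, \eta, \mu)$ be the free strict
$\omega$-category monad on globular sets, and let $\pd = T1$ be the globular
set of pasting diagrams. A \emph{collection} is a globular set $C$ equipped
with a map $d \colon C \to \pd$; we write $C(\pi)$ for the fibre over a
cell~$\pi$. Collections and maps over $\pd$ form a monoidal category. Its unit
$I$ is $\eta_1 \colon 1 \to T1$, and $C \otimes D$ is the pullback of
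$d \colon C \to T1$ and $T! \colon TD \to T1$, made into a collection by way of
$\mu_1 \circ Td \colon TD \to T1$. Since $\eta_X \colon X \to TX$ is bijective
on $0$-cells, $\pd$ has a single $0$-cell, and
\begin{equation}\label{zerocells}
  (C \otimes D)_0 \;\cong\; C_0 \times D_0
  \qquad \text{naturally in $C$ and $D$.}
\end{equation}

A \emph{globular operad}, or simply an \emph{operad}, is a monoid $(K, u, m)$
in this monoidal category. We write $e \in K_0$ for the image under
$u \colon I \to K$ of the unique $0$-cell of~$I$. Operad maps preserve $e$, and
the unit law gives $m(e,e) = e$. We call $K$ \emph{normalised} if
$K_0 = \{e\}$, and write $\cat{NGOpd}$ for the full subcategory of normalised
operads. Its terminal object is the collection $\id \colon \pd \to \pd$ with
its unique monoid structure. This is the operad $\T$ for strict
$\omega$-categories.

\subsubsection{The generating cofibrations}
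Let $y(n)$ be the free globular set on an $n$-cell, and let $\partial y(n)$ be
obtained from it by removing that cell. Thus $\partial y(0)$ is empty, while
for $n \geqslant 1$ a map $\partial y(n) \to X$ is a parallel pair of
$(n-1)$-cells of~$X$. Each $\pi \in \pd_n$ determines a map $y(n) \to \pd$, and
so turns the inclusion $\partial y(n) \to y(n)$ into a map of collections
$\iota(\pi) \colon \partial y(\pi) \to y(\pi)$.

Normalised operads are essentially algebraic structures, so that $\cat{NGOpd}$
is locally presentable and its forgetful functor to collections has a left
adjoint~$F$. From now on we take
\[
  \C = \cat{NGOpd}
  \qquad \text{and} \qquad
  J = \bigl(\, F\iota(\pi) \;\big|\; n \geqslant 0,\ \pi \in \pd_n \,\bigr),
\]
and let $Q$ be the associated cofibrant replacement of \S\ref{defQ}. (The
family $J$ is called $I''$ in~\cite{Garner}.)

\subsection{The coreflection}
Given any operad $K$, we define a subcollection $i \colon K^\circ \to K$ by
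\begin{equation}\label{core}
  K^\circ_0 = \{e\}
  \qquad \text{and} \qquad
  K^\circ_{n+1} = \{\, x \in K_{n+1} \mid sx,\, tx \in K^\circ_n \,\}.
\end{equation}

\begin{Prop}\label{coreflection}
$K^\circ$ is a normalised suboperad of $K$, and every operad map from a
normalised operad to $K$ takes its values in~$K^\circ$.
\end{Prop}

\begin{proof}
By~\eqref{core} and induction on dimension, a map of collections $C \to K$
takes its values in $K^\circ$ as soon as it sends every $0$-cell to~$e$. This
applies to the unit $u \colon I \to K$. It applies to
$m \circ (i \otimes i) \colon K^\circ \otimes K^\circ \to K$, since
by~\eqref{zerocells} the domain has just one $0$-cell, whose image is
$m(e,e) = e$. So the unit and multiplication restrict to $K^\circ$, where they
satisfy the monoid axioms because $i$ is monic. Finally, it applies to any
operad map $N \to K$ with $N$ normalised, since such a map preserves $e$, which
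is the only $0$-cell of~$N$.
\end{proof}

\subsection{The result}
We can now prove the main theorem of~\cite{Garner}.

\begin{Thm}[Garner]\label{main}
The universal cofibrant replacement $Q\T$ of the strict $\omega$-category
operad in $\cat{NGOpd}$ is isomorphic to Leinster's operad~$L$.
\end{Thm}

Let us recall the definition of $L$ from~\cite[\S 4.1]{Leinster}. A
\emph{contraction} $\kappa$ on an operad $K$ assigns, to each $\pi \in \pd_n$
with $n \geqslant 1$ and each parallel pair $a \in K(s\pi)$, $b \in K(t\pi)$, a
cell $\kappa_\pi(a,b) \in K(\pi)$ with source $a$ and target~$b$. The category
$\cat{OWC}$ has as objects all operads, normalised or not, equipped with a
contraction, and as morphisms $(K, \kappa) \to (K', \kappa')$ the operad maps
$f$ with $f\kappa_\pi(a,b) = \kappa'_\pi(fa, fb)$. By definition, $L$ is the
operad underlying an initial object of $\cat{OWC}$. So we must show that $Q\T$
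underlies such an object.

\begin{proof}
Let $N$ be a normalised operad. By adjointness, to make $N$ into an algebraic
$J$-injective is to choose an extension along $\iota(\pi)$ of every map of
collections $\partial y(\pi) \to N$, for every $n$ and every $\pi \in \pd_n$;
and by naturality of the adjunction, the morphisms of $\cat{Inj}(J)$ are the
operad maps preserving these choices. For $n = 0$ we must choose a $0$-cell
of~$N$. There is exactly one, and every operad map preserves it. For
$n \geqslant 1$, a map $\partial y(\pi) \to N$ is a parallel pair
$a \in N(s\pi)$, $b \in N(t\pi)$, and an extension of it is a cell of $N(\pi)$
with source $a$ and target~$b$. Thus $\cat{Inj}(J)$ is the full subcategory of
$\cat{OWC}$ on the normalised operads, and by Proposition~\ref{initial}, $Q\T$
bears a contraction making it initial in this subcategory.

Now let $(K, \kappa)$ be any object of $\cat{OWC}$. If $a$ and $b$ lie in
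$K^\circ$, then by~\eqref{core} so does any cell $\kappa_\pi(a,b)$, since these
are its source and target. Hence $\kappa$ restricts to a contraction on the
normalised suboperad~$K^\circ$. As $Q\T$ is normalised,
Proposition~\ref{coreflection} shows that every morphism $Q\T \to K$ takes its
values in $K^\circ$; and as the structure of $K^\circ$ is restricted from that
of $K$, composition with $i$ is therefore a bijection
\[
  \cat{OWC}(Q\T, K^\circ) \;\cong\; \cat{OWC}(Q\T, K).
\]
The left-hand side is a singleton by the previous paragraph. So $Q\T$ is
initial in $\cat{OWC}$.
\end{proof}

\begin{Rk}
Garner observes at the end of~\cite{Garner} that the theorem fails if the
cofibrant replacement is formed among all operads. The argument above shows
where it breaks down. The generating map of dimension $0$ then equips an
algebraic injective $K$ with a chosen $0$-cell in addition to its contraction,
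and $K^\circ$ contains this cell only when it happens to be~$e$.
\end{Rk}

\end{document}
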